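\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{ass}{Blanket assumption}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{alg}{Algorithm}
\setlist[enumerate]{label=(\roman*),itemsep=2pt}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\gmax}{\overline\gamma}
\newcommand{\gmin}{\underline\gamma}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}

\title{The Nonconvex ADMM without Global Lipschitz Gradient Continuity\\
\large --- A Certified Penalty Rule and Its Convergence Analysis ---}
\author{Claude}
\date{Autonomous unpublished manuscript}

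\begin{document}
\maketitle

\begin{abstract}
The general convergence theory of the alternating direction method of multipliers (ADMM) for nonconvex problems rests on one term of the cost having a globally Lipschitz gradient. We remove this hypothesis. The ADMM updates are left as they are, and the penalty is backtracked on a merit function that bounds the cost at a feasible point. For multi-block problems with lower semicontinuous nonsmooth terms and a merely continuously differentiable smooth term, the method finds approximate KKT pairs in finitely many steps, with no coercivity or boundedness assumption. For definable data, the primal iterates either tend to infinity or converge with finite length. For level-bounded problems with locally Lipschitz gradient, the complexity is $O(\varepsilon^{-2})$. Two examples show that every constant penalty can fail in our setting. As an application, we prove that the classical ADMM for nonnegative matrix factorization converges for all large enough constant penalties, without the assumptions on the multipliers made in its original analysis.
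\end{abstract}

\noindent{\bf Keywords.} Nonsmooth nonconvex optimization $\cdot$ ADMM $\cdot$ non-Lipschitz gradient $\cdot$ adaptive penalty $\cdot$ nonnegative matrix factorization

\noindent{\bf AMS subject classifications.} 49J52 $\cdot$ 65K05 $\cdot$ 90C26

\section{Introduction}

The ADMM solves a linearly constrained problem by minimizing its augmented Lagrangian over one block of variables at a time. It was devised for convex programs, but is routinely applied to nonconvex models in imaging, statistics and data analysis \cite{boyd}. A large literature justifies this practice \cite{lipong,hong,wang,jiang,bot,tp}, mostly along one route. One block of variables enters the cost through a function with $L$-Lipschitz gradient. This bounds the multiplier increments by the primal ones, so that a variant of the augmented Lagrangian decreases once the penalty exceeds a multiple of $L$.

Many problems have no such $L$. Quartic losses, matrix factorizations and exponential models have gradients that are only locally Lipschitz, and $\ell_p$ losses with $1<p<2$ lack even that. The gap is already visible for nonnegative matrix factorization (NMF). The ADMM proposed for it in \cite{zhang,xu} was shown in \cite{xu} to have KKT accumulation points \emph{provided} that the multipliers it generates are bounded and have square-summable increments. The later guarantees of \cite{haji,gao} concern different splittings.

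The available remedies replace the global constant with other requirements. These include restricted strong convexity \cite{barber}, a Bregman geometry fitted to the problem \cite{lizhuli}, initialization near a suitable solution \cite{xie}, and boundedness of the generated sequence \cite{bst,cht}. The adaptive Douglas--Rachford scheme of \cite{tp}, recently employed in \cite{caffier}, need not know $L$, but its analysis needs $L$ to exist. The recent theory of adaptive parameters in \cite{alia,online} is for convex problems. To our knowledge, it has remained open whether the nonconvex ADMM can be made globally convergent, by the choice of the penalty alone, when the global Lipschitz hypothesis is dropped and nothing is put in its place.

For proximal gradient methods the corresponding question was answered by De Marchi and Themelis \cite{dmt} and by Kanzow and Mehlitz \cite{km}; see also \cite{jkm}. We build on the idea of \cite{dmt}, which has two parts. First, a merit value is trusted only if it is computed with a stepsize validated at the candidate itself, so that it dominates the true cost. Otherwise the entire step is redone. Second, boundedness need not be assumed. If the stepsizes collapsed, the path would have finite length, and so it would stay in a region where they have no reason to collapse.

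The ADMM presents new obstacles. Its iterates are infeasible, its augmented Lagrangian grows with the penalty and may be unbounded below, and its multiplier carries information computed with earlier penalties. We exploit the fact that, as the penalty grows, the update of the smooth block approaches a feasible point that does not depend on the penalty. The cost at that point, plus two residual terms, is a merit function to which the reasoning of \cite{dmt} can be adapted. Comparing a merit value with the cost is also part of the adaptive scheme in \cite{tp}, and residual terms are customary in the analysis of relaxed multiplier steps \cite{bot}.

This gives a positive answer under continuous differentiability alone (Theorems~\ref{thm:asymp} and~\ref{thm:whole}), with complexity bounds under local Lipschitz or H\"older continuity (Theorem~\ref{thm:compl}). Any heuristic may propose the penalty, upwards or downwards and infinitely often. The same estimates settle the convergence of the unmodified ADMM for NMF with a large constant penalty (Theorem~\ref{thm:nmf}).

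\section{Problem Setting and Preliminaries}

We study problems in the variable $w=(x,z)$, with $z=(z_1,\dots,z_N)$, of the form
\begin{equation}\tag{P}\label{eq:P}
 \text{minimize}\quad F(w):=f(x,z)+\sum_{i=1}^N g_i(z_i)
 \qquad\text{subject to}\quad c(w):=Ax+Bz-b=0.
\end{equation}
All spaces are Euclidean. We write $Bz=\sum_iB_iz_i$ and $g(z)=\sum_ig_i(z_i)$. The function $\varphi$ equals $F$ on $\{c=0\}$ and $\infty$ elsewhere.

\begin{ass}
Throughout the paper, the data of \eqref{eq:P} satisfy the following.
\begin{enumerate}[label={\rm A\arabic*}]
\item\label{A1} $f$ is real valued and continuously differentiable.
\item\label{A2} Each $g_i$ is proper and lower semicontinuous (lsc), and $F\geq-\lambda(1+\|\cdot\|^2)$ for some $\lambda\geq0$.
\item\label{A3} $A$ has full row rank.
\item\label{A4} $\inf\varphi>-\infty$.
\end{enumerate}
\end{ass}

After deleting redundant equations, \ref{A3} is the usual requirement that the range of $A$ contain $b$ and the range of $B$ \cite{wang}.

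\subsection{Notational Conventions}

The regular and limiting subdifferentials are denoted by $\hat\partial$ and $\partial$ \cite{rw}. A \emph{KKT pair} $(w,y)$ satisfies $c(w)=0$ and $0\in\nabla f(w)+(A^\top y,B^\top y)+\{0\}\times\partial g(z)$. At feasible points we measure the violation of this inclusion by
\[
 R(w,y):=\dist\bigl(0,\ \nabla f(w)+(A^\top y,B^\top y)+\{0\}\times\hat\partial g(z)\bigr).
\]
Let $A^\dagger=A^\top(AA^\top)^{-1}$, and let $P=I-A^\dagger A$ be the orthogonal projector onto $\ker A$. We fix $\omega\geq0$ so that both matrices
\[
 M_x:=A^\top A+P,\qquad M_z:=B^\top B+\omega I
\]
are positive definite, and write $\|e\|_M^2=\ip e{Me}$. \emph{Definable} means definable in a fixed o-minimal structure on the real field. Semialgebraic functions are the basic example. We use the Kurdyka--{\L}ojasiewicz inequality in the following form.

\begin{fact}[{\cite[Thm.~14]{bdls}}]\label{fact:KL}
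Let $\Psi$ be proper, lsc and definable, let $S$ be bounded, and let $\tau\in\R$. There are $\epsilon>0$ and a bounded, continuous, concave function $\psi$ on $[0,\epsilon)$, with $\psi(0)=0$ and a continuous derivative $\psi'>0$ on $(0,\epsilon)$, such that
\[
 \psi'(|\Psi(v)-\tau|)\,\dist(0,\partial\Psi(v))\geq1
 \quad\text{whenever } v\in S \text{ and } 0<|\Psi(v)-\tau|<\epsilon .
\]
\end{fact}

Concavity is no restriction. The derivative $\psi'$ in \cite{bdls} is definable, hence monotone near $0$, and if it is nondecreasing there then $\psi$ can be replaced by a linear function.

\subsection{ADMM Iterations}

For a stepsize $\gamma>0$, that is, a penalty $1/\gamma$, the augmented Lagrangian is
\[
 \mathcal L_\gamma(w,y)=F(w)+\ip y{c(w)}+\tfrac1{2\gamma}\|c(w)\|^2 .
\]
Fix $\theta_1,\theta_2\geq0$ with $\theta_1\theta_2=0$ and $\theta:=\theta_1+\theta_2\in(0,2)$. One \emph{sweep} from $(w,y)$ consists of
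\begin{subequations}\label{eq:sweep}
\begin{align}
 x^+&\in\operatorname*{argmin}_{x'}\ \mathcal L_\gamma(x',z,y)+\tfrac1{2\gamma}\|P(x'-x)\|^2,\label{eq:x}\\
 y^\circ&=y+\tfrac{\theta_1}\gamma c(x^+,z),\\
 z_i^+&\in\operatorname*{argmin}_{z_i'}\ \mathcal L_\gamma(x^+,z_{<i}^+,z_i',z_{>i},y^\circ)+\tfrac\omega{2\gamma}\|z_i'-z_i\|^2,\qquad i=1,\dots,N,\label{eq:z}\\
 y^+&=y^\circ+\tfrac{\theta_2}\gamma c(w^+).
\end{align}
\end{subequations}
If $A$ and $B$ are injective, then $P=0$ and we may take $\omega=0$, so there are no proximal terms. With $\theta_2=0$ the multiplier update follows the smooth block, as in \cite{lipong,hong,wang,tp}. With $\theta_1=0$ it follows the nonsmooth blocks, as in \cite[\S9.1]{boyd} and \cite{xu}.

If $M_x$ is block diagonal for some partition of $x$, we also allow \eqref{eq:x} to be replaced by one Gauss--Seidel pass of exact minimizations over these blocks, started at $x$. We then say that $x$ is \emph{split} and set $\iota=1$. Otherwise $\iota=0$.

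By \ref{A2}, there is $\gmax>0$ such that all these subproblems have solutions for $\gamma\leq\gmax$ and $z\in\dom g$. We fix such a value. Any value will do if $F$ is bounded below.

\subsection{Feasible Completion}

\begin{defin}
The \emph{feasible completion} of $w=(x,z)$ is $\hat w=(\hat x,z)$, where $\hat x:=x-A^\dagger c(w)$. The \emph{least-squares multiplier} at $w$ is $\pi(w):=-(A^\dagger)^\top\nabla_xf(w)$.
\end{defin}

Clearly $c(\hat w)=0$. With a sweep we associate the vectors
\[
 e=x^+-\hat x,\qquad d=z^+-z,\qquad a=Ae,\qquad u=Bd,\qquad p=y+a/\gamma,
\]
so that $c(x^+,z)=a$ and $c(w^+)=a+u$. Let $\xi=(\xi_x,\xi_z)$ collect the block partial gradients of $f$, each evaluated at the point reached immediately after that block is updated. Finally, set
\begin{equation}\label{eq:delta}
 s^2=\|e\|_{M_x}^2+\|d\|_{M_z}^2,\qquad
 \eta=\|\nabla f(\hat w^+)-\xi\|,\qquad
 \delta^+=s^2/\gamma+\gamma\eta^2 .
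\end{equation}
Note that $s^2=\|a\|^2+\|Pe\|^2+\|u\|^2+\omega\|d\|^2$.

\begin{lem}[Properties of a sweep]\label{lem:sweep}
Every sweep satisfies
\begin{gather}
 \xi_x=-A^\top p-Pe/\gamma,\qquad p=-(A^\dagger)^\top\xi_x,\label{eq:optx}\\
 \hat w^+-\hat w=(Pe-A^\dagger u,\ d),\qquad \gamma(y^+-p)=(\theta-1)a+\theta_2u,\label{eq:id}\\
 F(x^+,z^+)-F(x^+,z)+\ip{p+\theta_1a/\gamma}u+\tfrac1{2\gamma}\|d\|_{M_z}^2\leq0.\label{eq:desc}
\end{gather}
Moreover, there is $C_0\geq1$, depending only on $A,B,\omega,\theta$ and the block structure, such that
\begin{equation}\label{eq:res}
 R(\hat w^+,y^+)+\|y^+-\pi(\hat w^+)\|\leq C_0\sqrt{\delta^+/\gamma},
 \qquad
 \|\hat w^+-\hat w\|+\|w^+-\hat w^+\|\leq C_0\sqrt{\gamma\delta^+}.
\end{equation}
\end{lem}

\begin{proof}
Since $PA^\dagger=0$, the objective in \eqref{eq:x} at $x'=\hat x+e'$ equals
\begin{equation}\label{eq:xobj}
 F(\hat x+e',z)+\ip{A^\top y}{e'}+\tfrac1{2\gamma}\|e'\|_{M_x}^2 .
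\end{equation}
If $x$ is split, the last two terms are block separable. In either case, optimality gives $\xi_x+A^\top y+M_xe/\gamma=0$. This is the first identity in \eqref{eq:optx}, and multiplication by $(A^\dagger)^\top$ gives the second. The identities \eqref{eq:id} follow from $\hat x^+=x^+-A^\dagger(a+u)$ and the multiplier updates.

No step in \eqref{eq:z} increases $\mathcal L_\gamma(x^+,\cdot,y^\circ)+\frac\omega{2\gamma}\|\cdot-z\|^2$. Together with $y^\circ+a/\gamma=p+\theta_1a/\gamma$, this yields \eqref{eq:desc}. Optimality in \eqref{eq:z} also gives
\[
 v_i:=-\xi_{z_i}-B_i^\top p-\tfrac1\gamma\Bigl(B_i^\top\bigl(\theta_1a+\textstyle\sum_{j\leq i}B_jd_j\bigr)+\omega d_i\Bigr)\in\hat\partial g_i(z_i^+),
\]
so $v\in\hat\partial g(z^+)$ by separability. Hence $\xi+(A^\top p,B^\top p+v)$ and $y^+-p$ are both $O(s/\gamma)$, while $\nabla f(\hat w^+)-\xi$ and $p-\pi(\hat w^+)$ are both $O(\eta)$. This proves the first bound in \eqref{eq:res}. The left-hand side of the second is $O(s)$.
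\end{proof}

\section{Constant and Certified Penalty Rules}

\subsection{The Certified Rule}

The quantity we monitor after a sweep with stepsize $\gamma$ is
\begin{equation}\label{eq:Phi}
 \Phi^+:=F(\hat w^+)+\kappa\gamma\|y^+-\pi(\hat w^+)\|^2+2\sigma\delta^+ .
\end{equation}
It is an upper bound on the cost at a feasible point, whatever the stepsize. The weights $\kappa,\sigma>0$ are chosen so that
\begin{equation}\label{eq:param}
 \theta_1\alpha\beta+\kappa\bigl(|1-\theta|\alpha+\theta_2\beta\bigr)^2
 \leq(\kappa-5\sigma)\alpha^2+(\tfrac12-5\sigma)\beta^2
 \qquad\text{for all }\alpha,\beta\geq0 .
\end{equation}
They do not depend on the problem. If $\theta_2=0$, take $\sigma=\frac1{20}$ and $\kappa=\frac{\theta^2+1/4}{\theta(2-\theta)}$, and use $\theta\alpha\beta\leq\theta^2\alpha^2+\beta^2/4$. If $\theta_1=0$, put $t=|1-\theta|<1$, take $\kappa=\frac{1-t}{4\theta^2}$ and $5\sigma=\min\{\frac14,\kappa(1-t)\}$, and use $(t\alpha+\theta\beta)^2\leq t\alpha^2+\theta^2\beta^2/(1-t)$.

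\begin{alg}[ADMM with certified penalty]\label{alg}
Choose $w^0$ with $z^0\in\dom g$, any $y^0$, and $\gamma_0,\gmin\in(0,\gmax]$. Set $\delta_0=1+\|w^0-\hat w^0\|^2/\gamma_0$, and define $\Phi_0$ by \eqref{eq:Phi} from $(w^0,y^0,\gamma_0,\delta_0)$. For $k=0,1,\dots$:
\begin{enumerate}[label=\arabic*.,ref=\arabic*]
\item\label{st:prop} Propose any $\gamma\in[\min\{\gamma_k,\gmin\},\gmax]$.
\item\label{st:sweep} Perform a sweep from $(w^k,y^k)$ with stepsize $\gamma$, and evaluate $\delta^+$ and $\Phi^+$.
\item If $\Phi^+>\Phi_k-\sigma(\delta_k+\delta^+)$, \emph{reject} the sweep: replace $\gamma$ by $\gamma_k$ if $\gamma>\gamma_k$ and by $\gamma/2$ otherwise, and return to step~\ref{st:sweep}.
\item Set $(w^{k+1},y^{k+1},\gamma_{k+1},\delta_{k+1},\Phi_{k+1})=(w^+,y^+,\gamma,\delta^+,\Phi^+)$.
\end{enumerate}
\end{alg}

The completion $\hat w^+$ is used only in the test. The accepted iterates therefore form an ordinary ADMM sequence with variable penalty. The test requires $F$ and $\nabla f$ at $\hat w^+$, the vector $\xi$, and products with $A^\dagger$ and its transpose. The constant $\gmin$ restricts the proposals only, and accepted stepsizes may tend to zero.

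\subsection{Failure of Every Constant Penalty}

No constant penalty, however large, can replace the test. Take $x,z\in\R^2$, the constraint $x-z=0$, and let $g$ be the indicator function of the line $\{z_1=0\}$. In this subsection, subscripts denote coordinates. Consider the classical method with $(\theta_1,\theta_2)=(1,0)$ and $\omega=0$.

\begin{prop}\label{prop:fail}
Both functions below satisfy the blanket assumption. For every $\gamma>0$ and every sequence generated by \eqref{eq:sweep} with constant stepsize $\gamma$, the following hold.
\begin{enumerate}
\item If $f(x)=e^{-x_2}+x_1^4-2x_1^2x_2$, then $\|x^k-z^k\|\to\infty$ and $\|y^k\|\to\infty$.
\item If $f(x)=\frac12(x_2-x_1^2)^2-\frac23|x_1|^{3/2}$, then neither $(x^k)$ nor $(z^k)$ converges to $0$, the only stationary point. Here the cost on the feasible line is $\frac12z_2^2$.
\end{enumerate}
\end{prop}

\begin{proof}
The two functions are bounded below by $-x_2^2$ and $-\frac23|x_1|^{3/2}$, respectively, and are nonnegative on the feasible line. The blanket assumption follows. For $k\geq1$ we have $y^k=-\nabla f(x^k)$ and $z^k=(0,x_2^k+\gamma y_2^k)$. Since $x^{k+1}=z^k+\gamma(y^{k+1}-y^k)$,
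\begin{equation}\label{eq:ex}
 x_2^{k+1}=x_2^k-\gamma\,\partial_2f(x^{k+1}),\qquad z_2^{k+1}=2x_2^{k+1}-x_2^k .
\end{equation}
Minimality in \eqref{eq:x} gives $\partial_{11}f(x^k)\geq-1/\gamma$ whenever this derivative exists.

(i) Here $x_2^{k+1}-x_2^k\geq\gamma e^{-x_2^{k+1}}$, so $x_2^k\to\infty$. The second-order condition reads $12(x_1^k)^2\geq4x_2^k-1/\gamma$. Thus $|x_1^k-z_1^k|=|x_1^k|\to\infty$, and $y_2^k\geq2(x_1^k)^2\to\infty$.

(ii) Now $(1+\gamma)x_2^{k+1}=x_2^k+\gamma(x_1^{k+1})^2$, so $(x_2^k)$ is bounded below. The sum of $-\frac23|t|^{3/2}$ and a polynomial never has a local minimum at $t=0$. Hence $x_1^k\neq0$, and
\[
 \tfrac12|x_1^k|^{-1/2}-6(x_1^k)^2\leq1/\gamma-2x_2^k .
\]
It follows that $|x_1^k|\geq\epsilon$ for some $\epsilon>0$ and all $k\geq1$, and then that $\liminf x_2^k\geq\epsilon^2$. As $(x_2^k)$ is bounded below, $\limsup(x_2^{k+1}-x_2^k)\geq0$. So \eqref{eq:ex} gives $\limsup z_2^k\geq\epsilon^2$.
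\end{proof}

\section{Algorithmic Analysis under Continuous Differentiability}

For the iterates of Algorithm~\ref{alg} we write
\[
 q^k=y^k-\pi(\hat w^k),\qquad r_k=\sqrt{\delta_k/\gamma_k},\qquad \ell_k=\sqrt{\gamma_k\delta_k},
\]
so that $\delta_k=r_k\ell_k$. By \eqref{eq:res}, for $k\geq1$,
\begin{equation}\label{eq:resk}
 R(\hat w^k,y^k)+\|q^k\|\leq C_0r_k,\qquad
 \|\hat w^k-\hat w^{k-1}\|+\|w^k-\hat w^k\|\leq C_0\ell_k .
\end{equation}
Also $\|w^0-\hat w^0\|\leq\ell_0$. If $\delta_k=0$, then $(w^k,y^k)$ is a KKT pair, and we regard the run as successfully terminated. The asymptotic statements below concern the other runs, in which $\delta_k>0$ for all $k$.

\subsection{Well Definedness and Convergence Results}

The analysis rests on one estimate. It shows that a small stepsize is rejected only if $\nabla f$ oscillates, near the current point, by an amount comparable to the residual. For a ball $K$, let
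\[
 \mu_K(t)=\sup\{\|\nabla f(w)-\nabla f(w')\|:\ w,w'\in K,\ \|w-w'\|\leq t\}.
\]
By \ref{A1}, $\mu_K$ is bounded and $\mu_K(t)\to0$ as $t\to0$.

\begin{lem}[Rejected sweeps]\label{lem:key}
For every $\rho>0$ and $\bar\Phi\in\R$ there are constants $\hat\gamma,C>0$ and a ball $K$, independent of the run, with the following property. Suppose that $\|\hat w^k\|\leq\rho$, $\Phi_k\leq\bar\Phi$ and $\delta_k>0$, and that a sweep from $(w^k,y^k)$ with $\gamma\leq\min\{\gamma_k,\hat\gamma\}$ is rejected. Then, with $s$ as in \eqref{eq:delta} for that sweep:
\begin{enumerate}
\item\label{key:C1} $s^2\leq C\gamma$ and $\ \delta_k/\gamma+s^2/\gamma^2\leq C\,\mu_K\bigl(C(s+\iota\ell_k)\bigr)^2$.
\item\label{key:Lip} If $\nabla f$ is locally Lipschitz, then $\gamma\gamma_k\geq1/C$.
\item\label{key:Hol} If $\nabla f$ is $\nu$-H\"older on bounded sets, $\nu\in(0,1]$, and $\iota=0$, then $\gamma\geq r_k^{(1-\nu)/\nu}/C$.
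\end{enumerate}
\end{lem}

\begin{proof}
We omit the index $k$ on $w,y,q$. The letter $C$ denotes constants that depend only on the problem, the block structure, and $\omega,\theta_1,\theta_2,\kappa,\sigma,\gmax,\rho,\bar\Phi$. Since $F(\hat w)\geq\inf\varphi$ and $\Phi_k\leq\bar\Phi$, each of $\delta_k$, $\gamma_k\|q\|^2$ and $g(z)$ is at most $C$. Consequently $\|w\|\leq C$ and, because $\gamma\leq\gamma_k$, also $\gamma\|y\|^2\leq C$.

\emph{The sweep is local.} Consider the blocks of $x$ in turn; there is only one if $\iota=0$. For block $j$, compare the minimizer $e_j$ in \eqref{eq:xobj} with $e_j'=0$. By induction on $j$ the comparison point is bounded, so $F\leq C$ there. By \ref{A2} and Young's inequality,
\[
 \tfrac1{2\gamma}\|e_j\|_{M_{x,j}}^2
 \leq C+C\|e_j\|^2+\tfrac1{4\gamma}\|e_j\|_{M_{x,j}}^2+C\gamma\|y\|^2,
\]
where $M_{x,j}$ is the $j$th diagonal block of $M_x$. For $\hat\gamma$ small enough this gives $\|e_j\|^2\leq C\gamma$, which completes the induction. Hence $F(x^+,z)\leq C$ and $\gamma\|p+\theta_1a/\gamma\|^2\leq C$. The same argument applied to \eqref{eq:desc} gives $\|d\|^2\leq C\gamma$. Thus $s^2\leq C\gamma$.

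Let $H$ be the convex hull of $\hat w$, $\hat w^+$ and the points reached after each block update. It lies in a fixed ball $K$ and has diameter at most $C(s+\iota\ell_k)$. The term $\iota\ell_k$ accounts for the blocks of $x$ not yet updated. Put $m=\mu_K(C(s+\iota\ell_k))$. Then
\begin{equation}\label{eq:osc}
 \|\nabla f(w')-\xi\|\leq Cm\qquad\text{for all }w'\in H .
\end{equation}

\emph{The cost at the completion.} By the mean value theorem, \eqref{eq:id} and \eqref{eq:osc},
\begin{align*}
 f(\hat w^+)-f(\hat w)&\leq\ip{\xi_x}{Pe-A^\dagger u}+\ip{\xi_z}d+Cms,\\
 f(x^+,z^+)-f(x^+,z)&\geq\ip{\xi_z}d-Cms .
\end{align*}
By \eqref{eq:optx}, $\ip{\xi_x}{Pe-A^\dagger u}=\ip pu-\|Pe\|^2/\gamma$. When these relations are combined with \eqref{eq:desc}, the term $\ip pu$ cancels and we obtain
\begin{equation}\label{eq:cost}
 F(\hat w^+)-F(\hat w)\leq\tfrac1\gamma\Bigl(\theta_1\|a\|\|u\|-\tfrac12\|u\|^2-\tfrac\omega2\|d\|^2-\|Pe\|^2\Bigr)+Cms .
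\end{equation}

\emph{The multiplier.} By \eqref{eq:optx} and \eqref{eq:osc}, each of $\|p-\pi(\hat w)\|$, $\|p-\pi(\hat w^+)\|$ and $\eta$ is at most $Cm$. Let $q^+=y^+-\pi(\hat w^+)$. From $y-p=-a/\gamma$ and \eqref{eq:id},
\begin{align*}
 \gamma_k\|q\|^2\geq\gamma\|q\|^2&\geq\tfrac1\gamma\|a\|^2-Cms,\\
 \gamma\|q^+\|^2&\leq\tfrac1\gamma\bigl(|1-\theta|\|a\|+\theta_2\|u\|\bigr)^2+Cms+C\gamma m^2 .
\end{align*}

\emph{The test.} Combine these bounds with \eqref{eq:cost}, and apply \eqref{eq:param} with $\alpha=\|a\|$ and $\beta=\|u\|$. Since \eqref{eq:param} forces $5\sigma\leq\frac12$,
\[
 F(\hat w^+)+\kappa\gamma\|q^+\|^2-F(\hat w)-\kappa\gamma_k\|q\|^2
 \leq-5\sigma s^2/\gamma+Cms+C\gamma m^2 .
\]
We have $\delta^+\leq s^2/\gamma+C\gamma m^2$, and Young's inequality bounds the term $Cms$ by $\sigma s^2/\gamma+C\gamma m^2$. Therefore
\[
 \Phi^+-\Phi_k+\sigma(\delta_k+\delta^+)\leq-\sigma\delta_k-\sigma s^2/\gamma+C\gamma m^2 .
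\]
Rejection means that the left-hand side is positive. This proves \ref{key:C1}.

Finally, let $t=(\delta_k/\gamma+s^2/\gamma^2)^{1/2}$. Then $t\geq r_k>0$, $s\leq\gamma t$ and $\ell_k\leq\sqrt{\gamma\gamma_k}\,t$. Under the hypothesis of \ref{key:Lip}, assertion \ref{key:C1} gives $t\leq C\sqrt{\gamma\gamma_k}\,t$. Under that of \ref{key:Hol} it gives $t\leq C(\gamma t)^\nu$. Both claims follow.
\end{proof}

\begin{lem}[Well definedness]\label{lem:wd}
Each iteration of Algorithm~\ref{alg} rejects finitely many sweeps, and
\begin{equation}\label{eq:SD}
 \inf\varphi\leq\varphi(\hat w^{k+1})\leq\Phi_{k+1}\leq\Phi_k-\sigma(\delta_k+\delta_{k+1}).
\end{equation}
In particular, the iterates $w^k$ are bounded if $\varphi$ is level bounded.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:key}\ref{key:C1} with $\rho>\|\hat w^k\|$ and $\bar\Phi=\Phi_k$. Since $\mu_K$ is bounded, so is $\delta_k/\gamma$ over all rejected $\gamma\leq\min\{\gamma_k,\hat\gamma\}$. As $\delta_k>0$, the halving must stop. The inequalities follow from \eqref{eq:Phi} and the test. They also bound $\ell_k$, so the last claim follows from \eqref{eq:resk}.
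\end{proof}

We will repeatedly use the following property of the backtracking rule:
\begin{equation}\label{eq:rule}
 \gamma_{k+1}\geq\min\{\gamma_k,\gmin\},\quad\text{unless $2\gamma_{k+1}$ is a rejected stepsize not exceeding $\gamma_k$.}
\end{equation}

\begin{thm}[Asymptotic analysis]\label{thm:asymp}
The iterates of Algorithm~\ref{alg} have the following properties.
\begin{enumerate}
\item\label{as:sum} $\sum_k\delta_k<\infty$, and $\Phi_k$ and $\varphi(\hat w^k)$ converge to the same finite value. The sequences $c(w^k)$, $w^k-\hat w^k$ and $w^k-w^{k-1}$ tend to zero.
\item\label{as:inf} $\liminf_kr_k=0$, and hence $\liminf_kR(\hat w^k,y^k)=0$.
\item\label{as:acc} For every accumulation point $w^\star$ of $(w^k)$ there is a subsequence along which $(w^k,y^k)\to(w^\star,\pi(w^\star))$ and $R(\hat w^k,y^k)\to0$. The limit is a KKT pair if $g$ is continuous relative to its domain, or if $\inf_k\gamma_k>0$.
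\item\label{as:lip} If $\nabla f$ is locally Lipschitz, then $\sum_k\gamma_k=\infty$. If in addition $(w^k)$ is bounded, then $\inf_k\gamma_k>0$, $\sum_kr_k^2<\infty$, and $(y^k)$ is bounded.
\end{enumerate}
\end{thm}

\begin{proof}
\ref{as:sum} Summing \eqref{eq:SD} gives $\sum_k\delta_k<\infty$. Hence $\ell_k^2\leq\gmax\delta_k\to0$ and $\gamma_k\|q^k\|^2\leq C_0^2\delta_k\to0$. The claims now follow from \eqref{eq:Phi} and \eqref{eq:resk}.

\ref{as:inf} Suppose that $r_k\geq\epsilon>0$ for all large $k$. Then $\ell_k\leq\delta_k/\epsilon$ is summable, so $(\hat w^k)$ is bounded. Thus Lemma~\ref{lem:key} applies with the same constants at every iteration. Also $\gamma_k\leq\delta_k/\epsilon^2\to0$, so there are infinitely many $k$ with $\gamma_{k+1}<\gamma_k\leq\min\{\gmin,\hat\gamma\}$. For such $k$ the proposal was at least $\gamma_k$, so the value $\gamma=\gamma_k$ was tried and rejected. Both $s$ and $\ell_k$ are $O(\sqrt{\gamma_k})$, and Lemma~\ref{lem:key}\ref{key:C1} yields
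\[
 \epsilon^2\leq r_k^2\leq C\mu_K\bigl(O(\sqrt{\gamma_k})\bigr)^2\to0,
\]
a contradiction.

\ref{as:acc} Suppose that no subsequence has both $\hat w^k\to w^\star$ and $r_k\to0$. Then there is $\epsilon>0$ such that $r_k\geq\epsilon$ for all large $k$ with $\|\hat w^k-w^\star\|\leq2\epsilon$. Choose a large $k_0$ with
\[
 \|\hat w^{k_0}-w^\star\|\leq\tfrac\epsilon2,\qquad
 C_0\sup_{k>k_0}\ell_k\leq\epsilon,\qquad
 \tfrac{C_0}\epsilon\sum_{k>k_0}\delta_k\leq\tfrac\epsilon2 .
\]
Assume that $\hat w^{k_0},\dots,\hat w^{k-1}$ lie within $\epsilon$ of $w^\star$. Then $\hat w^k$ lies within $2\epsilon$, so $\ell_j\leq\delta_j/\epsilon$ for $k_0<j\leq k$. By \eqref{eq:resk}, $\hat w^k$ in fact lies within $\epsilon$. By induction $r_k\geq\epsilon$ for all $k>k_0$, which contradicts \ref{as:inf}. So such a subsequence exists, and by \eqref{eq:resk} it has the stated properties.

Since $\varphi$ is lsc, $w^\star\in\dom\varphi$. By the definition of $\partial g$, the limit is a KKT pair as soon as $g(z^k)\to g(z^\star)$ along the subsequence. This is immediate if $g$ is continuous relative to its domain. If $\inf_k\gamma_k>0$, the intermediate multipliers $y^k-\theta_2c(w^k)/\gamma_k$ are bounded along the subsequence. Compare $z_i^k$ with $z_i^\star$ in \eqref{eq:z}. By \ref{as:sum}, all arguments converge to $w^\star$, so the difference of the smooth terms vanishes. Thus $\limsup g_i(z_i^k)\leq g_i(z_i^\star)$, and lower semicontinuity gives convergence.

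\ref{as:lip} If $(w^k)$ is bounded, then Lemma~\ref{lem:key}\ref{key:Lip} and \eqref{eq:rule} give
\[
 \gamma_k\geq\min\{\gamma_0,\ \gmin,\ \hat\gamma/2,\ 1/(2C\gmax)\}\qquad\text{for all }k.
\]
Hence $r_k^2=\delta_k/\gamma_k$ is summable, and $y^k=\pi(\hat w^k)+q^k$ is bounded. If $\sum_k\gamma_k$ were finite, then $\sum_k\ell_k\leq(\sum_k\gamma_k)^{1/2}(\sum_k\delta_k)^{1/2}$ would be finite too, as in \cite{dmt}. The iterates would be bounded, and the lower bound just proved would give a contradiction.
\end{proof}

\subsection{Convergence of the Whole Sequence}

The standard Kurdyka--{\L}ojasiewicz argument \cite{abs} uses stepsizes bounded away from zero, which are unavailable here. We use instead that $\delta_k$ is controlled by the decrease of the merit both before and after index $k$. This yields a length bound that is uniform over all runs. Uniform bounds of this type were developed for the gradient method by Josz \cite{josz}.

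\begin{lem}[Uniform length bound]\label{lem:length}
Let $f$ and $g$ be definable. For every $\rho>0$ and $\bar\Phi\in\R$ there is $\bar\ell<\infty$ such that every run with $\Phi_0\leq\bar\Phi$ satisfies
\[
 \sum_{k\geq1:\ \|\hat w^k\|\leq\rho}\ell_k\leq\bar\ell .
\]
The bound does not depend on $\gamma_0$, $\gmin$ or the proposals.
\end{lem}

\begin{proof}
The function $\Psi(w,t)=\varphi(w)+t^2$ is lsc and definable. We have $\Phi_k=\Psi(\hat w^k,t_k)$, where $t_k\geq0$ is given by $t_k^2=\kappa\gamma_k\|q^k\|^2+2\sigma\delta_k$. Here $t_k^2\leq\bar\Phi-\inf\varphi$, and $t_k\leq Cr_k$ for $k\geq1$ by \eqref{eq:resk}. The function $F+\ip{y^k}{c(\cdot)}$ lies below $\varphi$ and agrees with it at $\hat w^k$. Its regular subgradients at that point therefore belong to $\hat\partial\varphi(\hat w^k)$. Hence
\[
 \dist(0,\partial\Psi(\hat w^k,t_k))\leq R(\hat w^k,y^k)+2t_k\leq Cr_k .
\]

Apply Fact~\ref{fact:KL} on the set $\{\|w\|\leq\rho,\ t^2\leq\bar\Phi-\inf\varphi\}$ at every level $\tau\in[\inf\varphi,\bar\Phi]$. Finitely many of the resulting intervals $(\tau-\epsilon,\tau+\epsilon)$ cover $[\inf\varphi,\bar\Phi]$. It suffices to bound the sum over the indices $k\geq1$ with $\|\hat w^k\|\leq\rho$, $\delta_k>0$ and $\Phi_k$ in one such interval. For these indices, if $\Phi_k\neq\tau$, then \eqref{eq:SD} gives
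\[
 \ell_k=\delta_k/r_k\leq\tfrac C\sigma\,\psi'(|\Phi_k-\tau|)\min\{\Phi_{k-1}-\Phi_k,\ \Phi_k-\Phi_{k+1}\}.
\]
By concavity,
\[
 \ell_k\leq\tfrac C\sigma
 \begin{cases}
 \psi(\Phi_k-\tau)-\psi(\Phi_{k+1}-\tau)&\text{if }\Phi_{k+1}\geq\tau,\\
 \psi(\tau-\Phi_k)-\psi(\tau-\Phi_{k-1})&\text{if }\Phi_{k-1}\leq\tau .
 \end{cases}
\]
Each case contributes at most $\frac C\sigma\sup\psi$ in total. The remaining indices satisfy $\Phi_{k+1}<\tau<\Phi_{k-1}$. There are at most two of them, and each has $\ell_k^2\leq\gmax(\bar\Phi-\inf\varphi)/\sigma$.
\end{proof}

\begin{thm}[Sequential convergence]\label{thm:whole}
Let $f$ and $g$ be definable. Then either $\|w^k\|\to\infty$, or $\sum_k\|w^{k+1}-w^k\|<\infty$ and $w^k$ converges to a feasible point $w^\star$. The second alternative holds whenever $\varphi$ is level bounded. Under that alternative:
\begin{enumerate}
\item $(w^\star,\pi(w^\star))$ is a KKT pair if $\nabla f$ is locally Lipschitz or $g$ is continuous relative to its domain.
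\item $y^k\to\pi(w^\star)$ if $\nabla f$ is locally Lipschitz or $(\theta_1,\theta_2)=(1,0)$.
\end{enumerate}
\end{thm}

\begin{proof}
If $\|w^k\|\not\to\infty$, there is $\rho$ such that $\|\hat w^k\|\leq\rho-1$ infinitely often. By \eqref{eq:resk}, each passage from $\{\|\hat w\|>\rho\}$ to $\{\|\hat w\|\leq\rho-1\}$ contributes at least $1/C_0$ to the sum in Lemma~\ref{lem:length}. There are thus finitely many passages, and $\|\hat w^k\|\leq\rho$ for all large $k$. Hence $\sum_k\ell_k<\infty$, and \eqref{eq:resk} gives finite length and feasibility of the limit. The level-bounded case follows from Lemma~\ref{lem:wd}.

Assertion (i) follows from Theorem~\ref{thm:asymp}\ref{as:acc} and \ref{as:lip}. If $\nabla f$ is locally Lipschitz, then $r_k\to0$ and so $q^k\to0$. If $(\theta_1,\theta_2)=(1,0)$, then $y^+=p=-(A^\dagger)^\top\xi_x$ in every sweep, and $\xi_x\to\nabla_xf(w^\star)$ along the accepted sweeps. This proves (ii).
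\end{proof}

In particular, Algorithm~\ref{alg} produces arbitrarily accurate approximate KKT pairs for the first problem of Proposition~\ref{prop:fail}. For the second, it converges to the solution and its multiplier.

\subsection{Termination Criterion and Complexity}

By Theorem~\ref{thm:asymp}\ref{as:inf}, the computable criterion $r_k\leq\varepsilon$ is met at some $k\geq1$ for every $\varepsilon>0$. The point $\hat w^k$ is then exactly feasible and $R(\hat w^k,y^k)\leq C_0\varepsilon$. Local regularity of $\nabla f$, which the algorithm need not know, bounds the waiting time.

\begin{thm}[Complexity]\label{thm:compl}
Let $\varphi$ be level bounded. Let $\nabla f$ be $\nu$-H\"older on bounded sets, where $\nu\in(0,1]$, and $\nu=1$ if $x$ is split. Then the criterion is met within $O(\varepsilon^{-(1+\nu)/\nu})$ iterations. Each of them takes $O(1)$ sweeps if $\nu=1$, and $O(\log(1/\varepsilon))$ sweeps otherwise.
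\end{thm}

\begin{proof}
All points $\hat w^j$ lie in the bounded set $\{\varphi\leq\Phi_0\}$, so the constants in Lemma~\ref{lem:key} can be fixed. Let $\varepsilon<r_0$, and let $k$ be the first index with $r_k\leq\varepsilon$. By Lemma~\ref{lem:key}\ref{key:Lip} or \ref{key:Hol}, together with \eqref{eq:rule}, there is a constant $C'$ such that
\[
 \gamma_j\geq\Gamma:=\min\{\gamma_0,\ \gmin,\ \hat\gamma/2,\ \varepsilon^{(1-\nu)/\nu}/C'\}\qquad\text{for }j\leq k .
\]
So $\delta_j\geq\Gamma\varepsilon^2$ for $j<k$, and \eqref{eq:SD} gives $k\leq(\Phi_0-\inf\varphi)/(\sigma\Gamma\varepsilon^2)$. Each of these iterations uses at most $2+\log_2(\gmax/\Gamma)$ sweeps.
\end{proof}

For $\nu=1$ this is the order $\varepsilon^{-2}$ known under a global Lipschitz constant \cite{jiang}.

\subsection{Constant Penalties and Nonnegative Matrix Factorization}

If one always proposes $\gamma=\gamma_k$ and no sweep is rejected, Algorithm~\ref{alg} is the ADMM with constant penalty. The test then serves only as a tool of analysis.

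\begin{cor}\label{cor:const}
Let $\nabla f$ be locally Lipschitz and $\varphi$ level bounded. For every $w^0\in\dom\varphi$ and every $y^0$ there is $\gamma_\star>0$ such that the conclusions of Theorems~\ref{thm:asymp} and~\ref{thm:compl} hold for \eqref{eq:sweep} with any constant stepsize $\gamma\leq\gamma_\star$. If the data are definable, $(w^k,y^k)$ converges to a KKT pair.
\end{cor}

\begin{proof}
Since $w^0=\hat w^0$, the value $\Phi_0$ is at most some $\bar\Phi$ for all $\gamma_0\leq\gmax$. Let $\rho$ bound the norm on $\{\varphi\leq\bar\Phi\}$. By Lemma~\ref{lem:key}\ref{key:Lip} and induction, no sweep is rejected if $\gamma\leq\hat\gamma$ and $\gamma^2<1/C$. Theorems~\ref{thm:asymp}, \ref{thm:whole} and~\ref{thm:compl} now apply.
\end{proof}

By Proposition~\ref{prop:fail}, neither hypothesis can simply be omitted. The NMF problem is not level bounded, because the factors can be rescaled against each other. Given a matrix $D$, it reads
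\[
 \text{minimize}\quad\tfrac12\|XY-D\|^2\qquad\text{subject to}\quad X=U,\quad Y=V,\quad U\geq0,\quad V\geq0,
\]
with the Frobenius norm. The ADMM of \cite{zhang}, which is that of \cite{xu} for fully observed $D$, is
\begin{equation}\label{eq:nmf}
\begin{aligned}
 X^+&=\bigl(U+\gamma(DY^\top-\Lambda)\bigr)(I+\gamma YY^\top)^{-1},\\
 Y^+&=\bigl(I+\gamma(X^+)^\top X^+\bigr)^{-1}\bigl(V+\gamma((X^+)^\top D-\Pi)\bigr),\\
 U^+&=[X^++\gamma\Lambda]_+,\qquad \Lambda^+=\Lambda+\tfrac\theta\gamma(X^+-U^+),\\
 V^+&=[Y^++\gamma\Pi]_+,\qquad \Pi^+=\Pi+\tfrac\theta\gamma(Y^+-V^+).
\end{aligned}
\end{equation}
Two different penalties in a fixed ratio reduce to this form by rescaling the factors. The iteration is \eqref{eq:sweep} with split $x=(X,Y)$, $z=(U,V)$, $y=(\Lambda,\Pi)$, $A=I$, $B=-I$, $b=0$, $\omega=0$ and $(\theta_1,\theta_2)=(0,\theta)$. In particular $\hat w=(z,z)$.

Gradient flows for factorization problems preserve the imbalance between the factors \cite{du}, and boundedness of such flows has been used to analyze gradient and proximal gradient methods \cite{josz,jll}. Lemma~\ref{lem:length} shows that \eqref{eq:nmf} preserves the imbalance up to $O(\gamma)$ over an entire run.

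\begin{thm}[Convergence of the ADMM for NMF]\label{thm:nmf}
Fix $D$, $\theta\in(0,2)$, and any initial point with $U^0,V^0\geq0$. There is $\gamma_\star>0$ such that, for every constant $\gamma\in(0,\gamma_\star]$, the sequence generated by \eqref{eq:nmf}, including its multipliers, converges to a KKT pair.
\end{thm}

\begin{proof}
Take $\gmax=1$. All constants in this proof are independent of $\gamma$. By \eqref{eq:nmf}, the first sweep gives $x^1=z^0+O(\gamma)$, $z^1=z^0+O(\gamma)$ and $y^1=O(1)$. Relabel this iterate with index $0$. Run Algorithm~\ref{alg} from it with $\gamma_0=\gamma$, always proposing $\gamma_k$. Then $\|z^0\|$ and $\ell_0$ are bounded, and $\Phi_0\leq\bar\Phi$ for a constant $\bar\Phi$.

Let $U_j$ be the $j$th column of $U$ and $V_j$ the $j$th row of $V$. Write
\[
 Q_j(z):=\|U_j\|^2-\|V_j\|^2=\ip z{H_jz},
\]
where $H_j$ is diagonal with entries in $\{0,\pm1\}$. Let $\bar Q$ bound all $|Q_j(z^0)|$, and put
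\[
 S=\{z\geq0:\ f(z)\leq\bar\Phi,\ |Q_j(z)|\leq\bar Q+1\text{ for all }j\}.
\]
On $S$, nonnegativity gives $\|U_j\|\|V_j\|\leq\|UV\|\leq\|D\|+\sqrt{2\bar\Phi}$. Together with the bound on $Q_j$, this shows that $S$ is bounded. Choose $\rho$ with $\|(z,z)\|\leq\rho-1$ on $S$, and fix the constants of Lemmas~\ref{lem:key} and~\ref{lem:length} for $(\rho,\bar\Phi)$.

We claim that, for small enough $\gamma$, we have $\gamma_k=\gamma$ and $z^k\in S$ for all $k$. This holds for $k=0$. Suppose it holds for all indices below $k$. By Lemma~\ref{lem:key}\ref{key:Lip}, the sweep from iterate $k-1$ is accepted, so $\gamma_k=\gamma$ and $f(z^k)\leq\bar\Phi$. By \eqref{eq:SD}, $\ell_k\leq\sqrt{\gamma\bar\Phi/\sigma}$. For small $\gamma$, \eqref{eq:resk} then gives $\|\hat w^k\|\leq\rho$.

It remains to bound $Q_j(z^k)$. Let $1\leq i\leq k$, and let $\xi^i$ be the vector $\xi_x$ of the $i$th sweep:
\[
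 \xi^i=\bigl(\nabla_Xf(X^i,Y^{i-1}),\ \nabla_Yf(X^i,Y^i)\bigr).
\]
By \eqref{eq:resk} and $\|w^0-\hat w^0\|\leq\ell_0$, both evaluation points lie in a fixed ball and within $C(\ell_i+\ell_{i-1})$ of $z^i$. Hence $\|\xi^i-\nabla f(z^i)\|\leq C(\ell_i+\ell_{i-1})$.

By \eqref{eq:optx}, $x^i+\gamma y^{i-1}=z^{i-1}-\gamma\xi^i$, so $z^i=[z^{i-1}-\gamma\xi^i]_+$. With $d^i=z^i-z^{i-1}$, the vector $d^i+\gamma\xi^i$ therefore vanishes on the support of $z^i$, and is orthogonal to $H_jz^i$. Moreover $\ip{\nabla f(z^i)}{H_jz^i}=0$, because $f$ is invariant under $(U_j,V_j)\mapsto(tU_j,V_j/t)$. Consequently
\[
 Q_j(z^i)-Q_j(z^{i-1})=2\ip{d^i}{H_jz^i}-Q_j(d^i)
 =-2\gamma\ip{\xi^i-\nabla f(z^i)}{H_jz^i}-Q_j(d^i).
\]
Since $|Q_j(d^i)|\leq\|d^i\|^2\leq\gamma\delta_i$, summation with Lemma~\ref{lem:length} and \eqref{eq:SD} gives
\[
 |Q_j(z^k)-Q_j(z^0)|\leq C\gamma\sum_{i=0}^k\ell_i+\gamma\sum_{i=1}^k\delta_i
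 \leq\gamma\bigl(C(\ell_0+\bar\ell)+\bar\Phi/\sigma\bigr).
\]
The right-hand side is at most $1$ for small $\gamma$, so $z^k\in S$. None of the restrictions on $\gamma$ depends on $k$, and the claim is proved.

The run is thus bounded and coincides with \eqref{eq:nmf}. The data are semialgebraic and $\nabla f$ is locally Lipschitz, so Theorem~\ref{thm:whole} completes the proof.
\end{proof}

\section{Conclusions}

The nonconvex ADMM does not need a globally Lipschitz gradient. It suffices to validate each penalty at the point it produces, against the cost at a feasible completion, and to repeat the sweep when the validation fails. This carries the principle of \cite{dmt} from proximal gradient methods to an infeasible primal-dual scheme. It gives finite termination under continuous differentiability alone, sequential convergence of non-escaping runs for definable data, and convergence of the classical ADMM for NMF with large constant penalties.

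Some restrictions remain. We keep the usual range condition on $A$, and we use proximal terms when $A$ or $B$ has a kernel. If $\nabla f$ is not locally Lipschitz and $g$ is discontinuous on its domain, we show only that accumulation points are limits of approximate KKT pairs. Finally, the threshold $\gamma_\star$ in Theorem~\ref{thm:nmf} depends on the initial point and on a {\L}ojasiewicz inequality, and we do not compute it.

\end{document}
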